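\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newcommand{\R}{{\mathbf R}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\ld}{{\lambda}}
\newcommand{\eps}{{\varepsilon}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
Let $f\not\equiv0$ be a real linear combination of Laplace--Beltrami eigenfunctions with eigenvalues $0<\ld_1\leq\dots\leq\ld_m$ on a closed manifold $(M,g)$ of dimension $d$. We prove that $f$ changes sign in every ball of radius
$\frac{\pi}{2}\sum_j\ld_j^{-1/2}+C(M,g)\ld_1^{-1/2}$, with no restriction on $m$ or $\ld_1$. At small scales $C(M,g)$ can be replaced by an absolute constant times $d$. Both the constant $\pi/2$ and the linear growth in $d$ are optimal. This answers, in sharp form, a question of Decio and Steinerberger. The proof constructs averages of the wave propagator that preserve positivity and annihilate prescribed frequencies.

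\smallskip
\noindent \textbf{Keywords.} Laplace eigenfunctions; nodal sets; wave equation; positive definite functions.

\smallskip
\noindent \textbf{Mathematics Subject Classification (2020).} Primary 58J50; Secondary 35B05, 42A82, 58J45.
\end{abstract}

\title{Sharp density of zero sets for sums of eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout the paper $(M,g)$ is a smooth, compact, connected Riemannian manifold of dimension $d$ without boundary, and $\phi_\ld$ denotes a real solution of
\begin{align*}
\Delta_g\phi_\ld+\ld\phi_\ld=0
\end{align*}
with $\ld>0$. It is classical that $\phi_\ld$ vanishes somewhere in each geodesic ball of radius $C(M,g)/\sqrt{\ld}$. We study how this radius grows when one eigenfunction is replaced by a sum
\begin{align}
\label{sum}
f=\sum_{j=1}^m a_j\phi_{\ld_j},\qquad a_j\in\R,\qquad 0<\ld_1\leq\dots\leq\ld_m.
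\end{align}

Decio \cite{D} proved that $f$ has a zero in every ball of radius
$$C(M,g)\frac{m^{(d+2)/2}}{\sqrt{\ld_1}}\quad (d\geq3),\qquad C(M,g)\frac{m\log^2m}{\sqrt{\ld_1}}\quad(d=1,2),$$
provided that $\ld_1$ exceeds a threshold which depends on $m$ in an unquantified way. The model case of the torus suggests that much more is true.

\subsection*{Trigonometric polynomials}
On the circle, a theorem of Kozma and Oravecz \cite{KO} says that $f$ has a zero in every closed interval of radius
$$\frac{\pi}{2}\sum_{j=1}^m\frac1{\sqrt{\ld_j}}.$$
They also treat tori of higher dimension, but there the sum has one term for every pair $\pm\nu$ of frequency vectors, so a multiple eigenvalue is counted many times. Steinerberger \cite{S} obtained the radius $c\sum_j\ld_j^{-1/2}$, with each eigenvalue counted once, in three settings: the standard flat torus, with $c$ of order $d^{3/2}$; the round sphere, with $c$ of order $d$; and global solutions on $\R^2$ and $\R^3$, with $c=2\pi$. He asked whether a radius $c(M,g)\sum_j\ld_j^{-1/2}$ works on every compact manifold, and attributed the question to Decio.

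We show that it does. In fact the one-dimensional constant $\pi/2$ is valid on every manifold, and the geometry only contributes a bounded multiple of the longest wavelength.\\

\noindent\textbf{Notation.} As in \cite{D}, $\ld_1$ is the smallest eigenvalue occurring in \eqref{sum}, not the first eigenvalue of $M$. Balls are open. An absolute constant depends on nothing, not even on $d$. We write $\widehat p(z)=\int p(t)e^{-itz}\,dt$.

\begin{theorem}
\label{main}
Let $f\not\equiv 0$ be as in \eqref{sum}. Then $f$ takes both signs, and hence has a zero, in every geodesic ball of radius
\begin{align}
\label{radius}
\frac{\pi}{2}\sum_{j=1}^m\frac{1}{\sqrt{\ld_j}}+\frac{C(M,g)}{\sqrt{\ld_1}}.
\end{align}
Moreover, there are an absolute constant $C_0$ and a number $r_0=r_0(M,g)>0$ such that $C(M,g)$ can be replaced by $C_0d$ whenever the resulting radius is at most $r_0$.
\end{theorem}

\begin{remark}
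In particular, the radius in \cite{D} improves to $(\frac{\pi}{2}m+C(M,g))/\sqrt{\ld_1}$, and the threshold on $\ld_1$ disappears. Terms of \eqref{sum} with the same eigenvalue can be merged, so the sum in \eqref{radius} may be taken over distinct eigenvalues. We do not determine the best value of $C_0$.
\end{remark}

\subsection*{Related work}
The idea of removing frequencies by positive local averages is due to Kozma and Oravecz. Steinerberger implemented it with convolutions on tori and spheres, and with the explicit solution of the wave equation on $\R^2$ and $\R^3$. In both papers the frequencies are removed one at a time. In dimension $d\geq2$ this cannot give the constant $\pi/2$, which is too small for a single eigenfunction (see below), so we remove them together. Testing $f$ against a compactly supported weight is also the strategy of \cite{D}.

The Hadamard parametrix was used by Brandolini, Gariboldi and Gigante \cite{BGG} and by Gariboldi and Gigante \cite{GG} to build spectral multipliers whose kernels are positive up to a small error. We use it in a similar way, but we need exact positivity. Our Euclidean construction relies on the saddle point method, a standard tool for proving positivity of high convolution powers; see for instance \cite{BE}.

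\subsection*{Sharpness}
The first example is the extremal polynomial of \cite{KO}. Let $N\geq1$ be an integer, put $\omega=N+\frac{m-1}{2}$, and consider on $\mathbf S^1=\R/2\pi\mathbf Z$ the function
$$f(x)=\sin(\omega x)\prod_{l=1}^{m-1}\sin\Big(\frac{l\pi}{2\omega}-\frac x2\Big).$$
Its frequencies $\sqrt{\ld_j}$ are $N,\dots,N+m-1$. It is nonnegative on $[0,m\pi/\omega]$, since the product cancels each sign change of $\sin(\omega x)$ there. Adding a small translate of $f$ gives strict positivity on a slightly shorter interval. The radius of the interval is
$$\frac{\pi m}{2\omega}\geq\frac\pi2\sum_{j=1}^m\frac1{\sqrt{\ld_j}}-\frac{m^3}{N^3}.$$
The same function can be used on any product $\mathbf S^1\times M'$. Thus $\pi/2$ cannot be lowered in any dimension, and for these spectra with $m\leq N^{2/3}$ the radius \eqref{radius} is exact up to the value of $C(M,g)$.

Next take $m=1$ and a zonal harmonic on the round sphere $\mathbf S^d$, $d\geq2$. By the Mehler--Heine formula, its zeros closest to the pole are at distance $(j_{d/2-1}+o(1))/\sqrt{\ld}$ as $\ld\to\infty$, where $j_\nu$ is the first positive zero of the Bessel function $J_\nu$. Since $j_{d/2-1}>\max(\pi/2,\,d/2-1)$, the second term of \eqref{radius} cannot be dropped, and $C_0d$ cannot be replaced by $o(d)$.\\

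Theorem \ref{main} follows from a positivity property of the wave group. For a real even $p\in\mathcal C_c^\infty(\R)$ put
$$T_p=\int_\R p(t)\cos\big(t\sqrt{-\Delta_g}\big)\,dt=\widehat p\big(\sqrt{-\Delta_g}\big).$$
We call $T_p$ a \emph{positive wave average of radius $\rho$} if $p$ is supported in $(-\rho,\rho)$, $\int p=1$, and $T_p$ maps nonnegative functions to nonnegative functions.

\begin{theorem}
\label{average}
There are an absolute constant $C_0\geq2$ and a number $r_0=r_0(M,g)>0$ with the following property. Let $0<\ld_1\leq\dots\leq\ld_m$ be arbitrary real numbers such that
\begin{align}
\label{rho}
\rho:=\frac{\pi}{2}\sum_{j=1}^m\frac{1}{\sqrt{\ld_j}}+\frac{C_0d}{\sqrt{\ld_1}}
\end{align}
is at most $r_0$. Then there is a positive wave average $T_p$ of radius $\rho$ for which $\widehat p(z)/\prod_{j=1}^m(\ld_j-z^2)$ is an entire function.
\end{theorem}

Section 2 derives Theorem \ref{main} from Theorem \ref{average}, which is proved in Section 3. Section 4 gives a shorter answer to the question of Decio and Steinerberger, without the sharp constant. It shows that every one-dimensional bound transfers to $M$, and yields a radius independent of $m$ when the frequencies are separated. Section 5 treats functions defined only on a ball.

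\section{Wave averages}

On the circle, $\cos(t\sqrt{-\Delta})f(x)=\frac12(f(x+t)+f(x-t))$. This operator preserves positivity, moves supports by at most $t$, and annihilates the frequency $\pi/(2t)$. Composing $m$ such operators proves the theorem of Kozma and Oravecz. In higher dimension the wave propagator does not preserve positivity. We will restore this property by smoothing the whole composition at the scale of the longest wavelength.

The kernel of $T_p$ is smooth, because $\widehat p$ is rapidly decreasing. If $p$ is supported in $[-\rho,\rho]$, then by finite propagation speed the kernel vanishes for $\dist(x,y)>\rho$. Also $T_pT_q=T_{p*q}$, so a composition of positive wave averages is again one, and the radii add.

\begin{lemma}
\label{sign}
Let $f\not\equiv0$ be as in \eqref{sum}, and let $T_p$ be a positive wave average of radius $\rho$ with $\widehat p(\sqrt{\ld_j})=0$ for all $j$. Then $f$ takes both signs in every ball $B(x,\rho)$.
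\end{lemma}

\begin{proof}
Let $\eta\geq0$ be smooth, with $\int\eta=1$, and supported so close to $x$ that $w=T_p\eta$ has compact support in $B(x,\rho)$. Then $w$ is smooth and nonnegative, $\int w=\widehat p(0)=1$, and
$$\int_M fw=\int_M(T_pf)\eta=0.$$
If $f$ did not take both signs in the ball, it would vanish on the nonempty open set $\{w>0\}$. The function $\prod_{j\geq2}(\Delta_g+\ld_j)f$ vanishes on this set too and is annihilated by $\Delta_g+\ld_1$, so it is identically zero by unique continuation \cite{A}. Repeating the argument for each factor gives $f\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The second assertion is immediate from Theorem \ref{average} and Lemma \ref{sign}. For the first, put $t_j=\pi/(2\sqrt{\ld_j})$ and $\Sigma=\sum_jt_j$. If $\Sigma>\diam M$ or $C_0d/\sqrt{\ld_1}>r_0/4$, then for a suitable $C(M,g)$ the ball is all of $M$, and $\int_Mf=0$ gives the claim.

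Otherwise $t_j\leq r_0/4$ for all $j$. We can then split the indices into groups so that the sum of the $t_j$ in each group is at most $r_0/2$, and is at least $r_0/4$ in all groups but one. There are at most $1+4\Sigma/r_0$ groups, and Theorem \ref{average} applies to each of them. Composing the resulting operators, we get a positive wave average that annihilates all the frequencies and has radius at most
$$\Sigma+\Big(1+\frac{4\diam M}{r_0}\Big)\frac{C_0d}{\sqrt{\ld_1}}.$$
Lemma \ref{sign} completes the proof.
\end{proof}

\section{Proof of Theorem 2}

We construct a weight in a Euclidean space of higher dimension and then transfer it to $M$. If $k$ is a continuous, compactly supported radial function on $\R^{2n+1}$, its \emph{marginal} is the even function $p(t)=\int_{\R^{2n}}k(t,y)\,dy$. The Fourier transform of $k$ is $\widehat p(|\xi|)$, and the marginal of a convolution is the convolution of the marginals. In polar coordinates,
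$$p(t)=\frac{\pi^n}{(n-1)!}\int_{t^2}^\infty k(\sqrt s\,e_1)(s-t^2)^{n-1}\,ds.$$
This gives the classical inversion formula
\begin{align}
\label{inversion}
\pi^nk(x)=(D^np)(|x|)\quad(x\neq0),\qquad D=-\frac1{2t}\frac{d}{dt}=-\frac{d}{d(t^2)}.
\end{align}

\begin{lemma}
\label{weight}
There is an absolute constant $C_1\geq1$ with the following property. For all $n,m\geq1$ and $t_1,\dots,t_m\in[1/2,1]$ there is a smooth radial probability density $k$ on $\R^{2n+1}$ such that:
\begin{enumerate}
\item[(i)] $k$ is supported in $\{|x|\leq t_1+\dots+t_m+C_1n\}$;
\item[(ii)] if $p$ is the marginal of $k$, then $\widehat p(z)/\prod_{j}\cos(t_jz)$ is entire.
\end{enumerate}
\end{lemma}

The proof is given in the last part of this section. The transfer to $M$ is provided by the next lemma.

\begin{lemma}
\label{transfer}
Let $n=d+1$. There is $r_0=r_0(M,g)>0$ such that, if $k$ is a smooth radial probability density on $\R^{2n+1}$ supported in $\{|x|<\rho\}$, with $\rho\leq r_0$ and marginal $p$, then $T_p$ is a positive wave average of radius $\rho$ on $M$.
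\end{lemma}

\begin{proof}
Only positivity needs proof. It suffices to prove it on the product $\widetilde M$ of $M$ with a flat torus of dimension $d+1$, since we can then restrict to functions that are constant along the torus. The dimension of $\widetilde M$ is $2d+1$. Write $\Delta$ for its Laplacian and $r=\dist(x,y)$.

We use the Hadamard parametrix in the following form; see \cite[Section 17.4]{H} or \cite[Chapters 2 and 3]{So}. Let $\chi_+^l(s)=s_+^l/l!$ for integers $l\geq0$, with $\chi_+^0$ the Heaviside function, and let $\chi_+^{l-1}=(\chi_+^l)'$ for $l\leq0$. There are $\rho_0\in(0,1)$, an integer $N$, and smooth real functions $U_0,\dots,U_N$ on $\{r\leq\rho_0\}$, with $U_0>0$, such that for $0<t<\rho_0$
\begin{align}
\label{hadamard}
\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}}(x,y)=\sum_{l=0}^NU_l(x,y)\chi_+^{l-d}(t^2-r^2)+E(t,x,y),
\end{align}
where $E$ is continuous and bounded. All the other terms vanish for $r>t$, so $E$ does as well.

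Let $\rho<\rho_0$. For $s>0$ define functions $P_j(s)$, $j\in\mathbf Z$, by
$$P_0(t^2)=p(t),\qquad P_{j+1}=-P_j',\qquad P_j(s)=0\ \text{ for }s\geq\rho^2.$$
By \eqref{inversion}, $P_{d+1}\geq0$. Hence $P_j$ is nonnegative and nonincreasing for every $j\leq d$, and
\begin{align}
\label{chain}
0\leq P_{j-1}(s)=\int_s^\infty P_j\leq\rho^2P_j(s)\qquad(j\leq d).
\end{align}
Integration by parts gives
$$T_p=2\int_0^\infty(-p'(t))\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}}\,dt.$$
We insert \eqref{hadamard} and substitute $s=t^2$, so that $-p'(t)\,dt=P_1(s)\,ds$. For $0<r<\rho$ this gives
$$\tfrac12T_p(x,y)=\sum_{l=0}^NU_l(x,y)P_{d-l}(r^2)+\int_r^\rho(-p'(t))E(t,x,y)\,dt.$$
Since $-p'\geq0$ on $(0,\infty)$, the last integral is at most $\|E\|_\infty P_0(r^2)$ in absolute value. By \eqref{chain},
$$\tfrac12T_p(x,y)\geq\big(\min U_0-C(M,g)\rho^2\big)P_d(r^2),$$
which is nonnegative for small $\rho$. The kernel is continuous and vanishes for $r\geq\rho$, so it is nonnegative everywhere.
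\end{proof}

\begin{proof}[Proof of Theorem \ref{average}]
Let $n=d+1$ and $t_j=\pi/(2\sqrt{\ld_j})$. For each $l\geq0$ for which the set $J_l=\{j:2^{-l-1}t_1<t_j\leq2^{-l}t_1\}$ is nonempty, apply Lemma \ref{weight} to the numbers $2^lt_j/t_1$, $j\in J_l$, and rescale. We get a density supported in the closed ball of radius $\sum_{j\in J_l}t_j+C_1n2^{-l}t_1$. The convolution $k$ of these densities is supported in the closed ball of radius
$$\sum_{j=1}^mt_j+2C_1nt_1<\sum_{j=1}^mt_j+\frac{7C_1d}{\sqrt{\ld_1}}.$$
The Fourier transform of its marginal is divisible by $\prod_j\cos(t_jz)$, and hence by $\prod_j(\ld_j-z^2)$. Lemma \ref{transfer} now gives the theorem with $C_0=7C_1$.
\end{proof}

\subsection*{Construction of the weight}
We turn to Lemma \ref{weight}. From here to the end of the section $C$ denotes an absolute constant that may change from line to line. Given $t_1,\dots,t_m\in[1/2,1]$, put
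$$\Phi(z)=\prod_{j=1}^m\cos(t_jz),\qquad H(z)=\frac1m\sum_{j=1}^m\Big(\frac{\sin(t_jz)}{t_jz}\Big)^2,\qquad Q=\Phi H^{2n}.$$
The smoothing factor $H$ is adapted to the $t_j$: it is small at those real points away from the origin where $|\Phi|$ comes back close to $1$.

The function $\Phi$ is the characteristic function of $S=\sum_j\sigma_jt_j$, where the $\sigma_j$ are independent uniform random signs. The function $H$ is the characteristic function of a symmetric density on $[-2,2]$. Hence
$$Q(z)=\E\cos(Xz),\qquad X=S+Y,$$
with $Y$ symmetric, independent of $S$, and $|Y|\leq4n$. On the real line $Q(z)=O(|z|^{-4n})$, and $4n>2n+1$. So $Q(|\xi|)$ is the Fourier transform of a continuous real radial function $K$ on $\R^{2n+1}$. By finite propagation speed for the Euclidean wave equation, $K$ is supported in $\{|x|\leq\sum_jt_j+4n\}$.

We first show that $K$ is nonnegative on a ball of radius proportional to $m$. One more convolution will take care of the rest of its support.

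\begin{lemma}
\label{bulk}
There is an absolute constant $\eps\in(0,1/2)$ such that, if $n\leq\eps m$, then $K(x)\geq0$ for $|x|\leq\eps m$.
\end{lemma}

\begin{proof}
By continuity we may assume $0<r=|x|\leq\eps m$. Write $\xi=(z,\xi')\in\R\times\R^{2n}$ and $u=|\xi'|^2$. By Fourier inversion $K(x)$ is a positive multiple of
\begin{align}
\label{integral}
\int_0^\infty\Big(\int_{\R+i\beta}Q\big(\sqrt{u+z^2}\big)e^{irz}\,dz\Big)u^{n-1}\,du
\end{align}
with $\beta=0$. For fixed $u$ the integrand is entire in $z$ and is $O(|z|^{-4n})$ in horizontal strips, so any $\beta>0$ gives the same value. We write $z=s+i\beta$ and choose $\beta$ below.\\

\noindent\textit{Step 1: the main term.} For $|z|\leq1$ we have $|\cos(t_jz)-1|<0.6$ and $|H(z)-1|<0.4$. Since $2n\leq m$, it follows that $Q(z)=e^{-m\Psi(z^2)}$, where $\Psi$ is holomorphic in the unit disc, real on $(-1,1)$, and satisfies
$$|\Psi|\leq C,\qquad \Psi'(0)=\Big(\frac12+\frac{2n}{3m}\Big)\frac1m\sum_jt_j^2\in\Big[\frac18,1\Big].$$
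For small $u$ and $z$ we thus have $Q(\sqrt{u+z^2})e^{irz}=e^{m\Lambda_u(z)}$, where
$$\Lambda_u(z)=\frac{irz}m-\Psi(u+z^2).$$
By Cauchy's estimates there is an absolute $\delta\in(0,1/2)$ such that
\begin{align}
\label{local}
|\Psi'(u+z^2)|\leq2,\qquad \re\Lambda_u''(z)\leq-\tfrac15,\qquad|\Lambda_u''(z)|\leq3,\qquad|\Lambda_u'''(z)|\leq C
\end{align}
whenever $0\leq u\leq\delta^2$ and $|\re z|,|\im z|\leq\delta$. We assume $\eps\leq\delta^2/300$.

The real function $h_u(y)=\Lambda_u(iy)$ satisfies $1/5\leq h_u''\leq3$ on $[-\delta,\delta]$, and $h_u'(0)=-r/m$. It therefore attains its minimum on this interval at a point $\beta_u\in(0,5\eps]$, and $\Lambda_u'(i\beta_u)=0$. We choose $\beta=\beta_0$. By \eqref{local},
\begin{align}
\label{compare}
h_u(\beta_u)\geq h_0(\beta_u)-2u\geq h_0(\beta)-2u.
\end{align}

For $0\leq u\leq\delta^2$ let $I(u)$ be the integral of $e^{m\Lambda_u}$ over the segment $[-\delta,\delta]+i\beta$. We move this segment to height $\beta_u$. There, by Taylor's formula,
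$$\re\Lambda_u(s+i\beta_u)\leq h_u(\beta_u)-\frac{s^2}{10}$$
and
$$\Lambda_u(s+i\beta_u)=h_u(\beta_u)-\frac{h_u''(\beta_u)}2s^2+O(|s|^3).$$
The two vertical connecting segments have length at most $5\eps$, and $|\Lambda_u'|\leq3$ on them. So on these segments
$$\re\Lambda_u\leq h_u(\beta_u)-\frac{\delta^2}{10}+15\eps\leq h_u(\beta_u)-\frac{\delta^2}{20}.$$
Rescaling $s$ by $\sqrt m$, we conclude that
$$I(u)=m^{-1/2}e^{mh_u(\beta_u)}\Big(\sqrt{2\pi/h_u''(\beta_u)}+o(1)\Big)\qquad(m\to\infty),$$
uniformly in all the other parameters. Now $\sqrt{2\pi/3}>1$ and $m\geq1/\eps$. Hence for small $\eps$, using \eqref{compare},
$$\re I(u)\geq m^{-1/2}e^{mh_0(\beta)}e^{-2mu}\qquad(0\leq u\leq\delta^2).$$
Note that $e^{mh_0(\beta)}=e^{-r\beta}Q(i\beta)$ and $n/m\leq\delta^2$. Keeping only the range $u\leq n/m$, we see that the contribution to \eqref{integral} of the rectangle $\mathcal B=\{|s|\leq\delta,\ 0\leq u\leq\delta^2\}$ has real part at least
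\begin{align}
\label{mainterm}
\frac{e^{-2n}}nA\geq e^{-3n}A,\qquad\text{where } A=e^{-r\beta}Q(i\beta)\,m^{-1/2}\Big(\frac nm\Big)^n.
\end{align}

\noindent\textit{Step 2: a pointwise bound.} Off a null set of pairs $(s,u)\in\R\times(0,\infty)$ we can write, in a unique way,
$$u+(s+i\beta)^2=\zeta^2,\qquad\zeta=a+i\beta v,\qquad a>0,\quad v\in\R.$$
Comparing real and imaginary parts gives
$$s=av,\qquad u=(a^2+\beta^2)(1-v^2),\qquad u+s^2=a^2+\beta^2(1-v^2).$$
In particular $|v|<1$, and $ds\,du=2(a^2+\beta^2v^2)\,da\,dv$. Put
$$V(a)=\frac1m\sum_{j=1}^m\sin^2(t_ja).$$
We have $|\cos(t_j\zeta)|^2=\cosh^2(t_j\beta v)-\sin^2(t_ja)$. Also $\cosh^2y-\cosh^2(vy)\geq y^2(1-v^2)$ for real $y$, and $\cosh^2(t_j\beta)\leq5/2$. Therefore
$$\frac{|\cos(t_j\zeta)|^2}{\cosh^2(t_j\beta)}\leq1-\frac{\sin^2(t_ja)+\beta^2(1-v^2)}{10},$$
and multiplying over $j$ gives
\begin{align}
\label{Phi}
|\Phi(\zeta)|\leq\Phi(i\beta)\exp\Big(-\frac m{20}\big(V(a)+\beta^2(1-v^2)\big)\Big).
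\end{align}

\noindent\textit{Step 3: the region $a\leq1$ outside $\mathcal B$.} Here $V(a)\geq a^2/5$. Since $H$ is the characteristic function of a symmetric density, $|H(\zeta)|\leq H(i\beta v)\leq H(i\beta)$. So \eqref{Phi} gives
$$|Q(\zeta)|\leq Q(i\beta)e^{-m(u+s^2)/100}.$$
Outside $\mathcal B$ we have $u+s^2\geq\delta^2$. The contribution of this region to \eqref{integral} is thus bounded in absolute value by
\begin{multline}
\label{error1}
e^{-r\beta}Q(i\beta)e^{-m\delta^2/200}\int_0^\infty\!\!\int_\R e^{-m(u+s^2)/200}u^{n-1}\,ds\,du\\
\leq\big(Ce^{-\delta^2/(200\eps)}\big)^nA,
\end{multline}
where we used $m\geq n/\eps$.\\

\noindent\textit{Step 4: the region $a>1$.} From $|\sin(t_j\zeta)|^2=\sin^2(t_ja)+\sinh^2(t_j\beta v)$ we get
$$|H(\zeta)|\leq\frac{8(V(a)+\beta^2)}{a^2}.$$
Let $\theta=n/m+\beta^2$, so that $\theta\leq C\eps$. Since $Ve^{-mV/(80n)}\leq80n/m$, we have
$$(V+\beta^2)^{2n}e^{-mV/40}\leq(80\theta)^{2n}.$$
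Moreover $\Phi(i\beta)\leq Q(i\beta)$, and $u^{n-1}\,ds\,du\leq2(2a^2)^n(1-v^2)^{n-1}\,da\,dv$ in this region. By \eqref{Phi}, its contribution to \eqref{integral} is bounded in absolute value by
$$e^{-r\beta}Q(i\beta)\,C^n\theta^{2n}\int_1^\infty\frac{e^{-mV(a)/40}}{a^{2n}}\,da\int_{-1}^1(1-v^2)^{n-1}e^{-m\beta^2(1-v^2)/20}\,dv.$$
By convexity $e^{-mV(a)/40}\leq\frac1m\sum_je^{-m\sin^2(t_ja)/40}$. Each exponential on the right has integral at most $Cm^{-1/2}$ over any interval of length one. So the first integral is at most $Cm^{-1/2}$. In the second we put $y=1-|v|$ and use $y\leq1-v^2\leq2y$, which bounds it by
$$2^n\int_0^1y^{n-1}e^{-m\beta^2y/20}\,dy\leq2^ne^{n/20}\int_0^\infty y^{n-1}e^{-m\theta y/20}\,dy\leq\Big(\frac{Cn}{m\theta}\Big)^n.$$
Altogether, this region contributes at most
\begin{align}
\label{error2}
(C\theta)^nA\leq(C\eps)^nA.
\end{align}

If $\eps$ is a small enough absolute constant, the sum of \eqref{error1} and \eqref{error2} is smaller than $e^{-3n}A$ for every $n\geq1$. By \eqref{mainterm}, the real number \eqref{integral} is positive.
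\end{proof}

We fix this $\eps$ from now on. The final smoothing uses the function
$$\psi(t)=(1-t^2)_+^{N},\qquad N=10n.$$
Write $\psi_j=(-1)^j\psi^{(j)}$. We claim that for $0\leq j\leq n$
\begin{align}
\label{psi}
\psi_j\geq(N/2)^j\psi\quad\text{on }[1/2,\infty),\qquad|\psi_j|\leq(N/2)^j5^N\quad\text{on }\R.
\end{align}
The second bound is Cauchy's estimate for $(1-z^2)^N$ on circles of radius one centered on $[-1,1]$, together with $j!\leq(N/2)^j$. For the first, differentiate $(1-t^2)\psi'=-2Nt\psi$ to get
$$(1-t^2)\psi_{j+1}=2(N-j)t\psi_j-j(2N-j+1)\psi_{j-1}.$$
On $[1/2,1)$ this gives $\psi_1\geq N\psi_0$. If $1\leq j<n$ and $\psi_j\geq\frac N2\psi_{j-1}\geq0$, it gives $\psi_{j+1}\geq(N-5j)\psi_j\geq\frac N2\psi_j$. The claim follows by induction.

Let $L$ be the least multiple of $8$ such that $(1+\eps/4)^{L/8}\geq16^N$. Then $L\leq Cn$.

\begin{lemma}
\label{edge}
Suppose that $L+4n\leq\eps m/4$, and let $q(t)=\E\,\psi((t-X)/L)$. Then $(-1)^jq^{(j)}(t)\geq0$ for $t\geq\eps m/2$ and $0\leq j\leq n$.
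\end{lemma}

\begin{proof}
We first show that the tail of $X$ decays geometrically. Let $S_j=S-\sigma_jt_j$. For $t>0$,
\begin{align*}
\E[\sigma_j\mathbf 1_{S\geq t}]&=\tfrac12\Prob(t-t_j\leq S_j<t+t_j)\\
&=\Prob(\sigma_j=-1,\ t-2t_j\leq S<t)\leq\Prob(t-2\leq S<t).
\end{align*}
Multiplying by $t_j\leq1$ and summing, we obtain
$$t\,\Prob(S\geq t)\leq\E[S\mathbf 1_{S\geq t}]\leq m\,\Prob(t-2\leq S<t).$$
In other words, $(1+t/m)\Prob(S\geq t)\leq\Prob(S\geq t-2)$. Put $\tau(t)=\Prob(X\geq t)$. Conditioning on $Y$ gives
$$(1+\eps/4)\tau(t)\leq\tau(t-2)\qquad\text{for } t\geq\eps m/4+4n.$$
For $t\geq\eps m/2$ we can apply this $L/8$ times, and get
\begin{align}
\label{tail}
\tau(t-3L/4)\geq16^N\tau(t-L/2).
\end{align}

Now $(-L)^jq^{(j)}(t)=\E\,\psi_j((t-X)/L)$. We split the expectation according to whether $(t-X)/L$ lies in $(-\infty,1/2]$, $(1/2,3/4]$ or $(3/4,\infty)$. Since $\psi\geq3^{-N}$ on $[1/2,3/4]$, the bounds \eqref{psi} give
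$$\Big(-\frac{2L}N\Big)^jq^{(j)}(t)\geq3^{-N}\big(\tau(t-3L/4)-\tau(t-L/2)\big)-5^N\tau(t-L/2).$$
The right side is nonnegative by \eqref{tail}, because $16^N\geq1+15^N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{weight}]
By appending at most $Cn$ further numbers $t_j=1$, we may assume that $L+4n\leq\eps m/4$. This only changes the constant in (i). Lemmas \ref{bulk} and \ref{edge} now both apply.

Let $k_1$ be the probability density on $\R^{2n+1}$ proportional to $(1-|x|^2/L^2)_+^{9n}$. Its marginal is proportional to $\psi(t/L)$. The marginal of $K$ is the density of $X$. So $k_0=K*k_1$ is continuous and radial, has integral $Q(0)=1$, and its marginal is a positive multiple of $q$.

By Lemma \ref{bulk}, $k_0\geq0$ for $|x|\leq\eps m-L$, and in particular for $|x|\leq\eps m/2$. On the other hand, induction on $n$ shows that
\begin{align}
\label{expand}
D^nq(t)=\sum_{j=1}^nc_{n,j}\,t^{j-2n}(-1)^jq^{(j)}(t)\qquad\text{with } c_{n,j}\geq0.
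\end{align}
By Lemma \ref{edge} and \eqref{inversion}, $k_0\geq0$ for $|x|\geq\eps m/2$ as well.

Finally, let $k$ be the convolution of $k_0$ with a smooth radial probability density supported in the unit ball. Then $k$ is supported in $\{|x|\leq\sum_jt_j+4n+L+1\}$, and the Fourier transform of its marginal is $Q$ times an entire function. This proves (i) and (ii).
\end{proof}

\section{A reduction to dimension one}

If we give up the sharp constant, Lemmas \ref{bulk} and \ref{edge} are not needed. The following statement also takes into account how the frequencies are distributed.

\begin{theorem}
\label{oned}
Let $f\not\equiv0$ be as in \eqref{sum}, and let $R>0$. Suppose that no real cosine sum $\sum_{j=1}^mb_j\cos(\sqrt{\ld_j}\,t)$ is strictly positive on $[-R,R]$. Then $f$ takes both signs in every ball of radius $C(M,g)R$.
\end{theorem}

\begin{proof}
The convex hull of the curve $(\cos(\sqrt{\ld_j}\,t))_{j=1}^m$, $|t|\leq R$, is compact. It contains the origin, since otherwise a separating linear functional would give a positive cosine sum. Hence there is a symmetric random variable $Z$ with $|Z|\leq1$ and $\E\cos(\sqrt{\ld_j}RZ)=0$ for all $j$.

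Let $n=d+1$, let $\psi$ be as in Section 3, and put $q(t)=\E\,\psi(t-\kappa Z)$, where $0<\kappa\leq1/4$. For $t\geq3/4$ we have $D^nq(t)\geq0$ by \eqref{psi} and \eqref{expand}. For an even function $h$ we have $Dh(t)=-\frac12\int_0^1h''(st)\,ds$, and iterating this identity gives
$$\|D^n(q-\psi)\|_\infty\leq\|(q-\psi)^{(2n)}\|_\infty\leq\kappa\|\psi^{(2n+1)}\|_\infty.$$
Since $D^n\psi$ has a positive minimum on $[0,3/4]$, we can choose $\kappa=\kappa(d)$ so that $D^nq\geq0$ everywhere.

After normalization, $(D^nq)(|x|)$ is therefore a continuous radial probability density on $\R^{2n+1}$, supported in $\{|x|\leq5/4\}$, whose marginal is proportional to $q$. Moreover $\widehat q(\sqrt{\ld_j}R/\kappa)=0$ for all $j$. Convolving with a narrow smooth radial density and dilating by $R/\kappa$, we get a smooth radial probability density supported in $\{|x|<2R/\kappa\}$, whose marginal $p$ satisfies $\widehat p(\sqrt{\ld_j})=0$. If $2R/\kappa\leq r_0$, we conclude by Lemmas \ref{transfer} and \ref{sign}. Otherwise, for a suitable $C(M,g)$, the ball is all of $M$.
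\end{proof}

By the averaging argument at the start of Section 2, the hypothesis always holds with $R=\frac\pi2\sum_j\ld_j^{-1/2}$. This answers the question of Decio and Steinerberger a second time. For some spectra a much smaller $R$ is available.

\begin{corollary}
Let $f\not\equiv0$ be as in \eqref{sum}. Suppose that $\sqrt{\ld_1}\geq\gamma>0$ and $\sqrt{\ld_{j+1}}-\sqrt{\ld_j}\geq\gamma$ for $1\leq j<m$. Then $f$ takes both signs in every ball of radius $C(M,g)/\gamma$, whatever the value of $m$.
\end{corollary}

\begin{proof}
We check the hypothesis of Theorem \ref{oned} with $R=2\pi/\gamma$, by an argument in the manner of Ingham \cite{I}. The triangular probability density $w$ on $[-R,R]$ satisfies $0\leq\widehat w(z)\leq\gamma^2/(\pi z)^2$. Suppose that $h(t)=\sum_\mu b_\mu e^{i\mu t}$, where $\mu$ runs over the numbers $\pm\sqrt{\ld_j}$, is positive on $[-R,R]$. Let $b_\nu$ be a coefficient of largest modulus. The frequencies together with $0$ are $\gamma$-separated, and $\sum_{l\neq0}(\pi l)^{-2}=1/3$. Hence
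$$\tfrac23|b_\nu|\leq\Big|\int h(t)w(t)e^{-i\nu t}\,dt\Big|\leq\int hw\leq\tfrac13|b_\nu|.$$
This forces $h\equiv0$, a contradiction.
\end{proof}

\section{Local solutions}

Every sum \eqref{sum} solves the equation
\begin{align}
\label{higher}
\prod_{j=1}^m(\Delta_g+\ld_j)f=0,
\end{align}
which was the starting point of \cite{D}. At small scales it is enough to know this equation on the ball in question. Here the $\ld_j$ need not be eigenvalues, and they may be repeated.

\begin{theorem}
\label{localthm}
Let $0<\ld_1\leq\dots\leq\ld_m$, let $\rho$ be given by \eqref{rho}, and suppose that $\rho\leq r_0(M,g)$. If $f\not\equiv0$ is a smooth real solution of \eqref{higher} in a ball $B(x,\rho)\subset M$, then $f$ takes both signs in this ball. In Euclidean space $\R^d$ the same holds with no upper bound on $\rho$.
\end{theorem}

\begin{proof}
Let $p$ be given by Theorem \ref{average}. By the Paley--Wiener theorem,
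$$\widehat p(z)=\widehat q(z)\prod_{j=1}^m(\ld_j-z^2)$$
for some real even $q\in\mathcal C_c^\infty((-\rho,\rho))$. Take $\eta$ as in the proof of Lemma \ref{sign}, supported so close to $x$ that $v=T_q\eta$ has compact support in $B(x,\rho)$. Then
$$w=T_p\eta=\prod_{j=1}^m(\Delta_g+\ld_j)v$$
is nonnegative and has integral one. Integration by parts and \eqref{higher} give $\int fw=0$. The rest of the proof of Lemma \ref{sign} applies in the connected set $B(x,\rho)$.

In $\R^d$ the statement is invariant under dilations. We may therefore shrink the ball until it embeds isometrically in $\R^d/\mathbf Z^d$ and its radius is at most the number $r_0$ of this torus.
\end{proof}

\begin{remark}
Lifting to $\R^d$ shows that on every flat torus Theorem \ref{main} holds with $C_0d$ in place of $C(M,g)$, at all scales.
\end{remark}

\end{document}
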